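\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Lk}{\operatorname{Lk}^\infty}

\begin{document}
\title[A short proof of Dutertre's index formula]{A short proof of Dutertre's index formula for semi-algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $C^2$ semi-algebraic function with finitely many stratified critical points on a closed semi-algebraic set $X$. Dutertre expressed $\chi(X)$ through the indices of these points and the links at infinity of the sublevel sets of $f$. We give a short proof of this formula and of its companions for superlevel sets and fibres. It uses no polar curve, no genericity argument and no Morse theory. It rests on one observation: whether or not $f$ is proper, the Euler characteristic of a sublevel set jumps on the left by the indices, and on the right by the same amount as that of its link at infinity.
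\end{abstract}

\maketitle

\section{Introduction}
The local degree of a gradient at an isolated zero $p$ can be read on a nearby level set. This is Khimshiashvili's formula [Kh]:
$$\deg_p \nabla f=1-\chi\big(\{f=f(p)-\delta\}\cap B_\varepsilon(p)\big),\qquad 0<\delta\ll\varepsilon\ll 1 .$$
S\k{e}kalski [Se] found an analogue at infinity. For a polynomial $f$ on $\R^2$ with finitely many critical points, he computed the degree of $\nabla f$ on a large circle from the numbers of branches at infinity of the curves $\{f=t\}$.

Dutertre [Du1] extended this result to the following setting, which we keep throughout. The set $X\subset\R^n$ is closed and semi-algebraic, and carries a finite semi-algebraic Whitney stratification. The function $f:\R^n\to\R$ is semi-algebraic of class $C^2$, and its restrictions to the strata have only finitely many critical points $p_1,\ldots,p_l$. Their indices are the integers
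$$\ind(f,X,p_i)=1-\chi\big(X\cap\{f=f(p_i)-\delta\}\cap B_\varepsilon(p_i)\big),\qquad 0<\delta\ll\varepsilon\ll1 .$$
Put $X_{\le t}=X\cap\{f\le t\}$, and write $\Lk$ for the link at infinity. Let $\Lambda_f^\le$ be the set of points near which $t\mapsto\chi(\Lk(X_{\le t}))$ is not constant. Dutertre's theorem [Du1, Theorem 3.16] says that this set is finite, say $b_1<\cdots<b_r$, and that
$$\chi(X)=\sum_{i=1}^l\ind(f,X,p_i)+\sum_{j=0}^r\chi\big(\Lk(X_{\le b_j^+})\big)-\sum_{j=1}^r\chi\big(\Lk(X_{\le b_j})\big).$$
Here $b_j^+$ is any point of $]b_j,b_{j+1}[$, with $b_0=-\infty$ and $b_{r+1}=+\infty$.

The proof in [Du1] handles all levels of $f$ at once, inside one large ball, and so has to account for the critical points of $f$ on the boundary sphere. The centre of the ball is chosen generically, so that these points lie on a polar curve. Their indices on the ball and on the sphere are compared by approximating $X$ by manifolds with corners and applying Morse theory. The branches of the polar curve are then sorted according to the limit of $f$ along them. Index formulas for non-isolated critical points were obtained later [DM]; we do not consider that case.

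Our aim is to avoid the critical points on the sphere altogether. We treat one level $t$ at a time and choose the ball \emph{after} $t$. Then $f$ has no critical point on the sphere at that level, and we get (Proposition 3.1)
$$\chi(X_{\le t})-\chi(X_{<t})=\sum_{i\,:\,f(p_i)=t}\ind(f,X,p_i),$$
with no term from infinity. This gives the left jumps of $t\mapsto\chi(X_{\le t})$. Its right jumps are those of the link, because $t\mapsto\chi_c(X_{\le t})$ is right-continuous. Adding up all the jumps proves the formula (Theorem 3.3). The other global formulas of [Du1, Section 3] follow at once (Corollary 3.4 and Proposition 3.5). No result of [Du1] is used.

The ingredients are classical. Computing with $\chi_c$ goes back to Viro [Vi], among others. Lemma 2.2 and the removal of small balls in Lemma 2.3 are standard, and both occur in the treatment of proper functions in [Du1, Theorem 3.1]. Proposition 3.1 is in the spirit of the microlocal Morse theory of Kashiwara and Schapira [KS, Section 5.4], where one also compares $\{f<t\}$ with $\{f\le t\}$. We also recall that J.~Gwo\'zdziewicz proved S\k{e}kalski's planar formula by Euler integration, although we have not been able to consult that proof. What is offered here is the reduction of the general theorem to two one-sided statements.

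Section 2 contains three lemmas, Section 3 proves the formulas, and Section 4 specializes them to $X=\R^n$. We do not revisit the application to generic linear functions in [Du1, Section 5].

Our notation is as follows. The closed ball of radius $\varepsilon$ about $p$ is $B_\varepsilon(p)$, its interior is $\mathring B_\varepsilon(p)$ and its boundary is $S_\varepsilon(p)$. We omit $p$ when $p=0$. For $Y\subset\R^n$ and $*\in\{<,\le,=,\ge\}$ we put $Y_{*t}=Y\cap\{f*t\}$. If $Y$ is closed and semi-algebraic, $\Lk(Y)=Y\cap S_R$ for $R\gg1$. The symbol $\chi$ denotes the ordinary, homotopy invariant, Euler characteristic.

\section{Three lemmas}
We use four standard facts.

\begin{itemize}
\item[(E)] \emph{The additive Euler characteristic} [vdD, Chapter 4], [Vi]. Each semi-algebraic set $Y$ has an integer $\chi_c(Y)$, invariant under semi-algebraic homeomorphisms, additive on disjoint unions, multiplicative on products, and equal to $\chi(Y)$ if $Y$ is compact. It is $-1$ for an open interval and $0$ for a half-open interval, bounded or not.

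\item[(H)] \emph{Hardt's theorem} [Ha], [BCR, Section 9.3]. Let $g:Y\to\R$ be continuous and semi-algebraic. For every interval $J$ avoiding a certain finite set, there is a semi-algebraic homeomorphism $g^{-1}(J)\simeq F\times J$ which turns $g$ into the projection. A corollary is the local conic structure: if $Y$ is closed and $p\in Y$, then $Y\cap B_\varepsilon(p)$ is contractible for all small $\varepsilon$.

\item[(S)] \emph{Sard's theorem} [BCR, Chapter 9]. A $C^1$ semi-algebraic function on a semi-algebraic manifold has finitely many critical values.

\item[(T)] \emph{Thom's first isotopy lemma} [Ma], [GM, Part I, Chapter 1], [CS]. Let $M\subset\R^n$ be a compact semi-algebraic set with a finite semi-algebraic Whitney stratification. If $t$ is a regular value of $f$ on every stratum, then for $s$ close to $t$ there is a stratum-preserving homeomorphism $M_{=s}\simeq M_{=t}$. Moreover, transverse intersections of Whitney stratified sets are Whitney stratified by the intersections of their strata.
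\end{itemize}

\begin{lemma}
Let $g:Y\to\R$ be a continuous semi-algebraic function.
\begin{itemize}
\item[(a)] If $t\in\R\cup\{+\infty\}$ and $s<t$ is close enough to $t$, then
$$\chi(\{g<t\})=\chi(\{g\le s\})\quad\text{and}\quad \chi_c(\{s<g<t\})=-\chi_c(\{g=s\}).$$
\item[(b)] If $t\in\R\cup\{-\infty\}$ and $s>t$ is close enough to $t$, then
$$\chi_c(\{t<g\le s\})=0.$$
\end{itemize}
\end{lemma}
\begin{proof}
In (a), we have $\{s\le g<t\}\simeq\{g=s\}\times[s,t[$ by (H). This gives the second equality. Contracting $[s,t[$ to $s$, and leaving $\{g\le s\}$ fixed, retracts $\{g<t\}$ by deformation onto $\{g\le s\}$. This gives the first. In (b), the set is a product with the half-open interval $]t,s]$.
\end{proof}

\begin{lemma}
If $Y\subset\R^n$ is semi-algebraic, then $\chi(Y)=\chi(Y\cap B_R)$ for all large $R$. If $Y$ is also closed, then $\chi(Y)=\chi_c(Y)+\chi(\Lk(Y))$.
\end{lemma}
\begin{proof}
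Apply Lemma 2.1(a) with $g(x)=\Vert x\Vert$ and $t=+\infty$. We obtain $\chi(Y)=\chi(Y\cap B_R)$ and $\chi_c(Y\setminus B_R)=-\chi_c(Y\cap S_R)$. When $Y$ is closed, $Y\cap B_R$ and $Y\cap S_R$ are compact, and we conclude by additivity.
\end{proof}

For $t\in\R$, let $P_t$ be the set of those $p_i$ with $f(p_i)=t$, and put
$$I(t)=\sum_{p\in P_t}\ind(f,X,p).$$

\begin{lemma}
Fix $t\in\R$. Let $R$ be large enough, depending on $t$, and put $K=X\cap B_R$. Then for all $s<t$ close enough to $t$, depending on $R$, we have
$$\chi(K_{=t})-\chi(K_{=s})=I(t).$$
\end{lemma}
\begin{proof}
Consider the finitely many manifolds $V$ and $V_{=t}\setminus P_t$, where $V$ is a stratum of $X$. By (S) applied to the squared distance, all but finitely many spheres with a given centre are transverse to all of them. So this holds for $S_R$ and for the $S_\varepsilon(p)$, $p\in P_t$, as soon as $R$ is large and $\varepsilon$ is small. We may also assume that the balls $B_\varepsilon(p)$ are disjoint and lie in $\mathring B_R$, that the sets $X_{=t}\cap B_\varepsilon(p)$ are contractible, and that $\varepsilon$ is small enough to compute the indices.

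The compact set $M=K\setminus\bigcup_{p\in P_t}\mathring B_\varepsilon(p)$ is Whitney stratified by the intersections of the strata of $X$ with these spheres and with the open region between them. We check that $t$ is a regular value of $f$ on each stratum. Let $x\in M_{=t}$ lie in the stratum $V$ of $X$. Since $x\notin P_t$, the form $df$ is not zero on $T_xV$. If $x$ lies on one of the spheres $\Sigma$, transversality says that $T_xV\cap T_x\Sigma$ and $T_xV\cap\ker df$ are distinct hyperplanes of $T_xV$. So $df$ is not zero on $T_x(V\cap\Sigma)$ either.

For every $u$, additivity gives
$$\chi(K_{=u})=\chi(M_{=u})-\sum_{p\in P_t}\chi\big(M_{=u}\cap S_\varepsilon(p)\big)+\sum_{p\in P_t}\chi\big(X_{=u}\cap B_\varepsilon(p)\big).$$
By (T), the first two terms on the right are constant for $u$ near $t$. Each summand of the last term is $1$ for $u=t$, and is $1-\ind(f,X,p)$ for $u=s$.
\end{proof}

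\section{Topology of sublevel sets}
We begin with the jump at a single level.

\begin{proposition}
For every $t\in\R$, we have $\chi(X_{\le t})-\chi(X_{<t})=I(t)$.
\end{proposition}
\begin{proof}
Take $R$ so large that Lemma 2.3 applies to $K=X\cap B_R$ and that, by Lemma 2.2,
$$\chi(X_{\le t})=\chi(K_{\le t}),\qquad \chi(X_{<t})=\chi(K_{<t}).$$
Then take $s<t$ so close to $t$ that Lemma 2.3 holds and that Lemma 2.1(a) holds for $f_{|K}$. Since $K_{\le t}$, $K_{\le s}$, $K_{=t}$ and $K_{=s}$ are compact,
\begin{align*}
\chi(X_{\le t})-\chi(X_{<t})&=\chi(K_{\le t})-\chi(K_{\le s})\\
&=\chi(K_{=t})+\chi_c\big(K\cap\{s<f<t\}\big)\\
&=\chi(K_{=t})-\chi(K_{=s})=I(t).\qedhere
\end{align*}
\end{proof}

\begin{definition}
A \emph{step function} is a function $\varphi:\R\to\mathbb{Z}$ which is locally constant outside a finite set $b_1<\cdots<b_r$. With $b_j^+$ as in the introduction, we put
$$\sigma(\varphi)=\sum_{j=0}^r\varphi(b_j^+)-\sum_{j=1}^r\varphi(b_j).$$
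\end{definition}

Thus $-\sigma(\varphi)$ is the Euler integral of $\varphi$. Write $\varphi(t\pm0)$ and $\varphi(\pm\infty)$ for the one-sided limits of $\varphi$. Pairing each $\varphi(b_j)$ with $\varphi(b_j^+)$, or else with $\varphi(b_{j-1}^+)$, we get
\begin{align}
\sigma(\varphi)&=\varphi(-\infty)+\sum_{t\in\R}\big(\varphi(t+0)-\varphi(t)\big),\label{right}\\
\sigma(\varphi)&=\varphi(+\infty)-\sum_{t\in\R}\big(\varphi(t)-\varphi(t-0)\big).\label{left}
\end{align}
So $\sigma(\varphi)$ does not depend on the finite set chosen, and $\sigma$ is linear. For $*\in\{\le,=,\ge\}$ we put
$$A^*(t)=\chi(X_{*t}),\qquad L^*(t)=\chi\big(\Lk(X_{*t})\big),$$
and we let $\Lambda_f^*$ be the set of points near which $L^*$ is not constant. We can now prove Dutertre's theorem.

\begin{theorem}
Both $A^\le$ and $L^\le$ are step functions, so that $\Lambda_f^\le$ is finite, and
$$\sigma(L^\le)=\sigma(A^\le)=\chi(X)-\sum_{i=1}^l\ind(f,X,p_i).$$
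\end{theorem}
\begin{proof}
Put $C(t)=\chi_c(X_{\le t})$. The sets $X_{\le t}$ are the fibres of the projection $\{(x,t)\in X\times\R : f(x)\le t\}\to\R$. By (H), $A^\le$ and $C$ are step functions. By Lemma 2.2, so is $L^\le=A^\le-C$.

Lemma 2.1(b) for $f_{|X}$ says that $C(-\infty)=0$ and that $C(t+0)=C(t)$ for all $t$. Hence $\sigma(C)=0$ by \eqref{right}, and so $\sigma(L^\le)=\sigma(A^\le)$.

Lemma 2.1(a) for $f_{|X}$ says that $A^\le(+\infty)=\chi(X)$ and that $A^\le(t-0)=\chi(X_{<t})$ for all $t$. Hence $\sigma(A^\le)=\chi(X)-\sum_tI(t)$ by \eqref{left} and Proposition 3.1.
\end{proof}

Computing $\sigma(L^\le)$ with the finite set $\Lambda_f^\le$ gives exactly the formula stated in the introduction. The companion formulas are formal consequences.

\begin{corollary}
All the $A^*$ and $L^*$ are step functions, and
\begin{align*}
\sigma(L^\ge)=\sigma(A^\ge)&=\chi(X)-\sum_{i=1}^l\ind(-f,X,p_i),\\
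\sigma(A^=)&=\chi(X)-\sum_{i=1}^l\big(\ind(f,X,p_i)+\ind(-f,X,p_i)\big),\\
\sigma(L^=)&=\sigma(A^=)+\chi(X)-\chi\big(\Lk(X)\big).
\end{align*}
\end{corollary}
\begin{proof}
The first line is Theorem 3.3 for $-f$, because $\sigma$ is unchanged by the substitution $t\mapsto-t$. Next, cut the decomposition $X=X_{\le t}\cup X_{\ge t}$ with a large ball and with a large sphere. By additivity and Lemma 2.2,
\begin{equation}\label{mv}
A^{=}=A^\le+A^\ge-\chi(X),\qquad L^{=}=L^\le+L^\ge-\chi\big(\Lk(X)\big).
\end{equation}
Apply $\sigma$, noting that $\sigma(1)=1$.
\end{proof}

The formulas for $\sigma(L^\ge)$ and $\sigma(L^=)$ are Theorem 3.17 and Corollary 3.18 of [Du1]. Those for the $\sigma(A^*)$ are its Theorems 3.20 and 3.21, where the sums are taken over the finite set
$$\tilde B(f)=f(\{p_1,\ldots,p_l\})\cup\Lambda_f^\le\cup\Lambda_f^\ge.$$
That this set may be used is Proposition 3.19 of [Du1], which we also recover.

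\begin{proposition}
The functions $A^\le$, $A^=$ and $A^\ge$ are locally constant outside $\tilde B(f)$.
\end{proposition}
\begin{proof}
The proof of Theorem 3.3 shows that
$$A^\le(t)-A^\le(t-0)=I(t),\qquad A^\le(t+0)-A^\le(t)=L^\le(t+0)-L^\le(t).$$
Both jumps vanish if $t\notin\tilde B(f)$. For $A^\ge$ replace $f$ by $-f$, and for $A^=$ use \eqref{mv}.
\end{proof}

\section{The case $X=\R^n$}
Khimshiashvili's formula holds for $C^2$ semi-algebraic functions (see [Du2, Section 2]). It gives $\ind(f,\R^n,p_i)=\deg_{p_i}\nabla f$ and $\ind(-f,\R^n,p_i)=(-1)^n\deg_{p_i}\nabla f$. The local degrees add up to the degree $\deg_\infty\nabla f$ of $\nabla f/\Vert\nabla f\Vert$ on a large sphere. Theorem 3.3 and Corollary 3.4 therefore contain the following statement, which is [Du1, Theorem 4.4].

\begin{corollary}
If $X=\R^n$, then
$$\sigma(L^\le)=1-\deg_\infty\nabla f,\qquad \sigma(L^\ge)=1-(-1)^n\deg_\infty\nabla f.$$
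If moreover $n$ is even, then $\sigma(L^=)=2-2\deg_\infty\nabla f$. \qed
\end{corollary}

For a polynomial on $\R^2$ we have $L^=(t)=2r_\infty(f-t)$, where $r_\infty(f-t)$ is the number of real branches at infinity of $\{f=t\}$, each branch having two ends. The last equality is then S\k{e}kalski's formula.

Broughton's polynomial $f(x,y)=x^2y-x$ [Br] illustrates the argument. It has no critical point, and its sublevel sets are as follows, up to homeomorphism.
$$\begin{array}{c|l|c|c|c}
 & \{f\le t\} & A^\le & C & L^\le\\ \hline
t<0 & \text{two closed half-planes} & 2 & 0 & 2\\
t=0 & \text{a closed half-plane and a closed strip} & 2 & -1 & 3\\
t>0 & \text{a closed strip} & 1 & -1 & 2
\end{array}$$
As predicted, $A^\le$ is left-continuous, $C$ is right-continuous, and $\sigma(L^\le)=2+2-3=1$. The fibre $\{f=0\}$ consists of three lines and the other fibres of two. So Lemma 2.3 would be false with $X$ in place of $K$. It is the passage to sublevel sets in Proposition 3.1 that lets us remove the ball.

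\begin{thebibliography}{BCR}
\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.
\bibitem[Br]{Br} S. A. Broughton, Milnor numbers and the topology of polynomial hypersurfaces, \emph{Invent. Math.} 92 (1988), 217--241.
\bibitem[CS]{CS} M. Coste and M. Shiota, Thom's first isotopy lemma: a semialgebraic version, with uniform bound, in \emph{Real analytic and algebraic geometry (Trento, 1992)}, de Gruyter, 1995, 83--101.
\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.
\bibitem[Du1]{Du1} N. Dutertre, On the topology of semi-algebraic functions on closed semi-algebraic sets, \emph{Manuscripta Math.} 139 (2012), 415--441. Statement numbers refer to arXiv:1012.2093.
\bibitem[Du2]{Du2} N. Dutertre, On the topology of non-isolated real singularities, \emph{J. Singul.} 22 (2020), 159--179.
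\bibitem[DM]{DM} N. Dutertre and J. A. Moya P\'erez, Semi-algebraic functions with non-compact critical set, hal-03589189.
\bibitem[GM]{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Ergeb. Math. Grenzgeb. (3) 14, Springer, 1988.
\bibitem[Ha]{Ha} R. Hardt, Semi-algebraic local-triviality in semi-algebraic mappings, \emph{Amer. J. Math.} 102 (1980), 291--302.
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.
\bibitem[Kh]{Kh} G. M. Khimshiashvili, On the local degree of a smooth map, \emph{Soobshch. Akad. Nauk Gruz. SSR} 85 (1977), 309--311.
\bibitem[Ma]{Ma} J. Mather, Notes on topological stability, \emph{Bull. Amer. Math. Soc.} 49 (2012), 475--506.
\bibitem[Se]{Se} M. S\k{e}kalski, The degree at infinity of the gradient of a polynomial in two real variables, \emph{Ann. Polon. Math.} 87 (2005), 229--235.
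\bibitem[Vi]{Vi} O. Viro, Some integral calculus based on Euler characteristic, in \emph{Topology and geometry: Rohlin seminar}, Lecture Notes in Math. 1346, Springer, 1988, 127--138.
\end{thebibliography}

\end{document}
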